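\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\title{On the eigenstates of two coupled random unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ and $W$ be independent Haar unitaries of size $n$, and let $V$ be a deterministic interaction on $\C^n\otimes\C^n$ with entangling power bounded below, for instance a single CNOT gate between two registers. We show that with high probability every eigenvector of $(U\otimes W)V$ has Marchenko--Pastur entanglement spectrum and entanglement entropy $\log n-1/2+o(1)$. More generally, a Lipschitz function takes nearly its spherical mean on all eigenvectors. This gives strong eigenstate thermalization and the whole Page curve. The interaction may also be weak. In the random matrix transition ensemble with coupling $\eps$, the Marchenko--Pastur law holds if $n\eps^2\to\infty$ and fails if $n\eps^2\log^7n\to0$. The main tools are a first moment entropy inequality and the heat equation.
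\end{abstract}

\section{Introduction}

Let $U$ and $W$ be independent Haar distributed $n\times n$ unitary matrices, let $V$ be a unitary operator on $\C^n\otimes\C^n$, and put
\[F=(U\otimes W)V.\]
This is the standard random matrix model for one period in the evolution of two chaotic quantum systems that interact through $V$. For $V=1$ the eigenvectors of $F$ are product vectors. For an interacting system they are expected to resemble uniformly random unit vectors. In particular, their reduced density matrices should obey the Marchenko--Pastur law, and their entanglement entropy should take Page's value $\log n-1/2$ \cite{page}. This was observed numerically for coupled kicked tops in \cite{BL}. The prediction belongs to the circle of problems around the eigenstate thermalization hypothesis \cite{deutsch,srednicki}.

The best studied case is the \emph{random matrix transition ensemble} of Srivastava, Tomsovic, Lakshminarayan, Ketzmerick and B\"acker \cite{STLKB}, in which $V$ is diagonal with independent random phases of size $\eps$. Its level statistics are governed by the parameter $\Lambda=\eps^2n^2/12$. The same authors asked in \cite{LSKBT} how entangled the eigenvectors are as a function of the interaction strength. Their answer, developed further in \cite{TLSB,HKFB}, combines perturbation theory for small $\Lambda$ with an extrapolation to the Page value, which is taken as the limit for large $\Lambda$. See \cite{FK} for the spectral form factor and \cite{HKB} for a recent account. To our knowledge, neither the Marchenko--Pastur law nor the Page value has been proved for this ensemble, or for any deterministic $V$, even on average over the eigenvectors.

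In this paper we prove both, for all eigenvectors at once and for every interaction with entangling power bounded below. In fact the eigenvectors are typical for any given family of $e^n$ Lipschitz tests. We also treat weak interactions. For the transition ensemble we locate the onset of the Marchenko--Pastur law at $\Lambda\approx n$, up to a power of $\log n$. The approximation proposed in \cite{LSKBT}, which agrees well with simulations for $n=50$, saturates at $\Lambda\approx\log^2n$. It therefore cannot hold uniformly in $n$.

Eigenstate thermalization is a theorem for Wigner matrices and their deformations \cite{CES,CEH}. These models have about $N^2$ independent entries in dimension $N$, and the proofs rest on local laws for resolvents. Our matrix has dimension $N=n^2$ but only $2N$ real random parameters, so in this respect it is closer to a sparse random graph. Backhausz and Szegedy \cite{BS} proved that almost eigenvectors of random regular graphs are Gaussian. They smooth the vector by adding a Gaussian wave, derive an entropy inequality from a first moment count, and analyze it with the heat equation and de Bruijn's identity. We use these three techniques, though none of their theorems.

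In our setting the count is carried out with Howe duality. It shows that any likely behaviour of a Gaussian wave is also exhibited by a measure that is nearly invariant under two groups: the local unitaries $U\otimes W$, and their conjugates by $V$. The entangling power makes the orbits of these groups transversal. The heat equation then forces the measure to be nearly invariant under all rotations. We apply this twice. A small multiple of an eigenvector, added to the wave, shows that the eigenvector cannot concentrate on few Schmidt directions. A large multiple then determines its statistics.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects standard facts. The entropy inequality is proved in Section \ref{sec:count}, and the transversality estimate in Section \ref{sec:trans}. Section \ref{sec:heat} contains the heat equation argument. In Section \ref{sec:proof} we deduce the main theorem. Section \ref{sec:rmte} deals with the transition ensemble. Computations with the entangling power are left to the appendix.

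\section{The main theorem}\label{sec:main}

We identify $\cH=\C^n\otimes\C^n$ with the space of $n\times n$ matrices, so that $(U\otimes W)X=UXW^T$. Let $N=n^2$, let $|X|$ be the Euclidean norm, and let $\sigma$ be the uniform measure on the unit sphere $\Sigma$ of $\cH$. For $\Phi\in\Sigma$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the reduced density matrix $\Phi\Phi^*$. The \emph{entanglement spectrum} of $\Phi$ is the empirical distribution of $n\lambda_1,\dots,n\lambda_n$. Its \emph{entanglement entropy} is $S(\Phi)=-\sum\lambda_i\log\lambda_i$. The Marchenko--Pastur law has density $(2\pi)^{-1}\sqrt{(4-x)/x}$ on $[0,4]$.

The \emph{entangling power} \cite{ZZF} of $V$ is
\[e(V)=1-\E\sum_i\lambda_i\big(V(u\otimes w)\big)^2,\]
where $u,w$ are independent uniform unit vectors in $\C^n$. We begin with a special case of our result.

\begin{theorem}[Page's law]\label{thm:weak}
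For all $\kappa,\delta>0$ there is $n_0$ such that if $n\ge n_0$ and $e(V)\ge\kappa$, then the following holds with probability at least $1-\delta$. Every unit eigenvector $\Phi$ of $F$ satisfies $|S(\Phi)-\log n+1/2|\le\delta$, and its entanglement spectrum is within $\delta$ of the Marchenko--Pastur law in the L\'evy metric.
\end{theorem}

The hypothesis holds when $n=2^\ell$ and $V$ is a fixed two-qubit gate, not a tensor product, acting on one qubit of each register (see Appendix \ref{app}). The general form allows the interaction to vanish as $n$ grows.

\begin{definition}
Let $0<\eps\le2$ and $0<\kappa\le1$. A unitary $V$ is \emph{$(\eps,\kappa)$-entangling} if $\|V-1\|_\op\le\eps$ and $e(V)\ge\kappa\eps^2$.
\end{definition}

Every $V$ with $e(V)\ge4\kappa$ is $(2,\kappa)$-entangling. For small $\eps$, the model example is $\exp(i\eps H)$ with $H$ a bounded interaction Hamiltonian. We call $\Phi\in\Sigma$ an \emph{almost eigenvector} if $|F\Phi-z\Phi|\le1/n$ for some $z$ with $|z|=1$.

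\begin{theorem}[Main theorem]\label{thm:main}
For every $\kappa$ there are $c,C>0$ with the following property. Let $V$ be $(\eps,\kappa)$-entangling, and let $\mathcal L$ be a deterministic family of at most $e^n$ real $1$-Lipschitz functions on $\Sigma$. With probability at least $1-Ce^{-cn}$, every almost eigenvector $\Phi$ of $F$ satisfies
\begin{align}
\Big|\varphi(\Phi)-\int\varphi\,d\sigma\Big|&\le C(n\eps^2)^{-c}\qquad\text{for all }\varphi\in\mathcal L,\label{eq:main1}\\
\sum_i\big(\sqrt{\lambda_i}-C/\sqrt n\big)_+^2&\le C(n\eps^2)^{-1}.\label{eq:main2}
\end{align}
\end{theorem}

For fixed $\eps$, inequality \eqref{eq:main2} says that $\lambda_1=O(1/n)$, which is the optimal order.

\begin{corollary}\label{cor}
Fix $\kappa$, let $V$ be $(\eps,\kappa)$-entangling, and suppose that $n\eps^2\to\infty$. With probability tending to $1$, the following hold uniformly over all almost eigenvectors $\Phi$.
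\begin{enumerate}
\item[(a)] The entanglement spectrum converges to the Marchenko--Pastur law. In any given orthonormal basis, the empirical distribution of the coordinates of $\sqrt N\Phi$ converges to the standard complex Gaussian law.
\item[(b)] For any given family of at most $e^n$ Hermitian contractions $O$ on $\cH$, we have $|\langle\Phi,O\Phi\rangle-N^{-1}\Tr O|\le C(n\eps^2)^{-c}$.
\item[(c)] If $n\eps^2/\log n\to\infty$, then $S(\Phi)=\log n-1/2+o(1)$.
\item[(d)] If $n=2^\ell$ and $n\eps^2\ge n^\delta$ for a fixed $\delta>0$, then every set of $j\le\ell$ of the $2\ell$ qubits has entanglement entropy $j\log2-2^{2j-2\ell-1}+o(1)$.
\end{enumerate}
\end{corollary}

In the transition ensemble $V=\exp(i\eps h)$ with $0<\eps\le1$. Here $h$ is diagonal in the product basis, and its entries are independent, uniform on $(-\pi,\pi]$, and independent of $U,W$.

\begin{theorem}[The transition]\label{thm:rmte}
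In the transition ensemble the following hold with probability tending to $1$, uniformly over all unit eigenvectors $\Phi$.
\begin{enumerate}
\item[(a)] If $n\eps^2\to\infty$, then the conclusions of Corollary \ref{cor} hold.
\item[(b)] If $n\eps^2\log^7n\to0$, then $\Phi$ is within $o(1)$ of a matrix of rank $O(n/\log n)$. Consequently its entanglement spectrum converges to the point mass at $0$, and $\log n-S(\Phi)\to\infty$.
\end{enumerate}
\end{theorem}

We do not determine the behaviour in the logarithmic window between (a) and (b). We treat only subsystems of equal dimension without time reversal symmetry, which is the setting of \cite{LSKBT}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Notation}

On $\cH$ we write $\langle X,Y\rangle=\Tr X^*Y$ and $(X,Y)=\operatorname{Re}\langle X,Y\rangle$. Gradients and orthogonality refer to the real inner product. The largest singular value of $X$ is $\|X\|_\infty$. The symbols $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ are used for operators on $\cH$. For a matrix or an operator, $\im M=(M-M^*)/2i$.

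Let $K=U(n)\times U(n)$, with the metric $d(k,k')=|U-U'|+|W-W'|$. We write $k$ both for a pair $(U,W)$ and for the operator $U\otimes W$. A random $k$ is always Haar distributed, so $F=kV$. The matrix $G$ has independent standard complex Gaussian entries, and $\omega$ has law $\sigma$. Both are independent of everything else.

Until the end of Section \ref{sec:proof}, $V$ is $(\eps,\kappa)$-entangling, the constants $c,C$ depend only on $\kappa$, and $n$ is large. We use the $K$-invariant norm
\[\|X\|_*=\min\{T:\ X=X_0+X_1,\ \|X_0\|_\infty\le T,\ |X_1|\le T/\eps\}.\]
It satisfies $\|X\|_*\le\|X\|_\infty$. If $s_i$ are the singular values of $X$, then $\|X\|_*\le T$ is equivalent to $\sum(s_i-T)_+^2\le T^2/\eps^2$.

\subsubsection*{Concentration}

If $f:K\to\mathbb R$ is $\ell$-Lipschitz, then \cite[Corollary 17]{MM}
\begin{equation}\label{eq:conc}
\PP(|f(k)-\E f|>s)\le2\exp(-cns^2/\ell^2).
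\end{equation}
Note that $|kX-k'X|\le\|X\|_\infty d(k,k')$. We also use the standard Gaussian bounds
\begin{equation}\label{eq:gauss}
\PP(\|G\|_\infty>3\sqrt n+s)\le e^{-cn-cs^2}\quad(s\ge0),\qquad \PP\big(\big||G|-n\big|>n/10\big)\le e^{-cn}.
\end{equation}
The sphere $\Sigma$ has Ricci curvature $2N-2$. The logarithmic Sobolev inequality and the theorem of Otto and Villani \cite{OV} therefore give, for a smooth positive probability density $p$ and a $1$-Lipschitz $\varphi$ on $\Sigma$,
\begin{equation}\label{eq:sphere}
\Big|\int\varphi p\,d\sigma-\int\varphi\,d\sigma\Big|\le\frac1{2N-2}\Big(\int|\nabla\log p|^2p\,d\sigma\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:net}
For every operator $S$ on $\cH$, every $X\in\cH$ and every $u\ge1$,
\[\PP\big(\|SkX\|_\infty>C\sqrt u\,\|S\|_\op\|X\|_\infty\big)\le e^{-un}.\]
\end{lemma}

\begin{proof}
For unit vectors $a,b\in\C^n$, the function $k\mapsto\operatorname{Re}a^*(SkX)b$ has mean zero and Lipschitz constant at most $\|S\|_\op\|X\|_\infty$. Apply \eqref{eq:conc} to all $a,b$ in a $1/4$-net with at most $9^{2n}$ points.
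\end{proof}

\subsubsection*{The nonlocal part of an operator}

Let $\cN$ be the real span of the operators $a\otimes b$ with $a,b$ traceless and Hermitian. Let $S^\circ$ be the Hilbert--Schmidt projection of a Hermitian operator $S$ onto $\cN$. Taking $i$ times the commutator with a Hermitian $O\otimes1$ commutes with this projection. The partial trace over the first factor is denoted by $\Tr_1$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:alg}
Let $(O_a)$ be an orthonormal basis of the Hermitian $n\times n$ matrices.
\begin{enumerate}
\item[(a)] If $S$ is Hermitian and $B\in\cN$, then $\E(\Tr k^{-1}SkB)^2=\|S^\circ\|_\HS^2\|B\|_\HS^2/(N-1)^2$.
\item[(b)] $\sum_a\|(V^*(O_a\otimes1)V)^\circ\|_\HS^2=n(n+1)^2e(V)$.
\item[(c)] Let $P$ be a projection of rank $p$ in $\C^n$, and let $(O_b)$ be an orthonormal basis of the Hermitian matrices with $O=POP$. If $B$ is Hermitian and $\Tr_1((P\otimes1)B)=0$, then $\sum_b\|[O_b\otimes1,B]\|_\HS^2=2p\Tr(B^2(P\otimes1))$.
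\item[(d)] If $\|V-1\|_\op\le\eps$, then $V=1+iH+R$ with $H=\im V$, $\|H\|_\op\le\eps$ and $\|R\|_\op\le\eps^2/2$. Moreover
$\big|(n+1)\sqrt{e(V)}-\sqrt2\|H^\circ\|_\HS\big|\le2n\eps^2$.
\end{enumerate}
\end{lemma}

\section{Entropy inequality for Gaussian waves}\label{sec:count}

Let $0<\eta\le1/4$ and $r=\sqrt{1-\eta}$. The \emph{Gaussian wave} of $F$ is the random vector
\[Z=\sqrt\eta\,(1-rF)^{-1}G.\]
Given $F$, it is Gaussian, and its covariance is the Poisson kernel of $F$ at scale $\eta$ around the eigenvalue $1$. Probabilities without conditioning refer to both $F$ and $G$.

\begin{definition}
A probability measure $\nu$ on $\cH$ is \emph{$\theta$-balanced} if there are $K$-invariant probability measures $\mu_1,\mu_2$ with $\nu\le e^\theta\mu_1$ and $V_*\nu\le e^\theta\mu_2$.
\end{definition}

This property is preserved by adding $\sqrt tG$, and by the maps $X\mapsto aX/|X|$ with $a>0$. Conditioning on a set of measure at least $e^{-b}$ increases $\theta$ by at most $b$.

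Let $\bar\nu$ be the average of $\nu$ over $K$, and let $\KL$ denote relative entropy. For $K$-invariant $\mu$ we have $\KL(\nu\|\mu)=\KL(\nu\|\bar\nu)+\KL(\bar\nu\|\mu)$. Hence a $\theta$-balanced measure satisfies
\begin{equation}\label{eq:ent}
\KL(\nu\|\bar\nu)\le\theta,\qquad\KL(V_*\nu\|\overline{V_*\nu})\le\theta.
\end{equation}
The main result of this section produces such measures.

\begin{theorem}\label{thm:count}
If $B\subset\cH$ is a Borel set and $\PP(Z\in B)\ge e^{-b}$, then $B$ carries a $\theta$-balanced probability measure with $\theta=4b+8/\eta+1$.
\end{theorem}

We first estimate determinants. Cauchy identities are used to average characteristic polynomials in \cite{BG}. Here we need the underlying decompositions, which give a bound that is uniform in $V$.

\begin{lemma}\label{lem:det}
For every unitary $V$ and $0<r<1$ we have $\E|\det(1-rkV)|^{\pm2}\le\exp(2/(1-r^2))$.
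\end{lemma}

\begin{proof}
We have $\det(1-rF)^{-1}=\sum_jr^j\Tr\operatorname{Sym}^jF$ and $\det(1-rF)=\sum_j(-r)^j\Tr\bigwedge^jF$. By Howe duality \cite{howe}, each of the algebras $\operatorname{Sym}\cH$ and $\bigwedge\cH$ is a sum of pairwise inequivalent irreducible representations $\pi_\alpha$ of $K$. Those in degree $j$ are indexed by distinct partitions $\alpha$ of $j$.

Let $V_\alpha$ be the compression to $\pi_\alpha$ of the operator induced by $V$. It is a contraction, and each of the two series has the form $\sum_\alpha(\pm r)^{|\alpha|}\Tr(\pi_\alpha(k)V_\alpha)$. By Schur orthogonality its second moment is
\[\sum_\alpha r^{2|\alpha|}\frac{\|V_\alpha\|_\HS^2}{\dim\pi_\alpha}\le\prod_{j\ge1}(1-r^{2j})^{-1}.\]
With $q=r^2$, the logarithm of the product is
\[\sum_{l\ge1}\frac{q^l}{l(1-q^l)}\le\sum_{l\ge1}\frac1{l^2(1-q)}\le\frac2{1-q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
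Let $\gamma$ be the law of $G$ and consider the Mehler kernel
\[M(X,Y)=\eta^{-N}\exp\Big(\frac{2r(X,Y)-r^2|X|^2-r^2|Y|^2}\eta\Big).\]
Given $F$, the wave has density $|\det(1-rF)|^2M(X,FX)$ with respect to $\gamma$. The kernel $M$ is positive definite and $M(kX,kY)=M(X,Y)$. Thus $\bar M(X,Y)=\E M(X,kY)$ is positive definite too. The function $f(X)=\bar M(X,X)$ is $K$-invariant, and $\bar M(X,Y)^2\le f(X)f(Y)$. The density formula for $V=1$ and Lemma \ref{lem:det} give
\[m:=\int f\,d\gamma=\E|\det(1-rk)|^{-2}\le e^{2/\eta}.\]

Put $p_F=\PP(Z\in B\mid F)$, so that $e^{-b}\le\E\sqrt{p_F}$. By Cauchy--Schwarz and Lemma \ref{lem:det},
\[e^{-2b}\le e^{2/\eta}\,\E\frac{p_F}{|\det(1-rF)|^2}=e^{2/\eta}\int_B\bar M(X,VX)\,d\gamma\le e^{2/\eta}\int_B\sqrt{f(X)f(VX)}\,d\gamma.\]
Let $g=\min(f,f\circ V)$. Since $f\cdot(f\circ V)\le g\cdot(f+f\circ V)$, a second use of Cauchy--Schwarz gives $e^{-4b}\le2me^{4/\eta}\int_Bg\,d\gamma$.

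Let $\nu$ be the normalization of $1_Bg\gamma$, and let $\mu=f\gamma/m$. Both $\nu$ and $V_*\nu$ are bounded by $(m/\int_Bg\,d\gamma)\,\mu\le2e^{4b+8/\eta}\mu$.
\end{proof}

The next lemma says that at scale $\eta\asymp1/n$ the wave has the usual size, and that adding an almost eigenvector to it costs little.

\begin{lemma}\label{lem:wave}
Let $\eta=A/n$ with $A\ge1$.
\begin{enumerate}
\item[(a)] With probability at least $1-2e^{-n}$ we have $\E(|Z|^2\mid F)\le CN$.
\item[(b)] If $\Phi\in\Sigma$ and $|F\Phi-\Phi|\le2/n$, then for every $s>0$ and every Borel set $B$,
\[\PP(Z+sn\Phi\in B\mid F)^2\le e^{18As^2n}\,\PP(Z\in B\mid F).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r_1=2r-1$. For $|z|=1$ we have $|1-rz|^2=(1-r)^2+r|1-z|^2$, and so
\[(r/r_1)|1-r_1z|^2\ge|1-rz|^2+3(1-r)^2.\]
Divide by $|1-rz|^2$, use $\log(1+3y)\ge y$ for $0\le y\le1$, and sum over the eigenvalues $z$ of $F$. This gives
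\[\frac{(1-r)^2}\eta\,\E(|Z|^2\mid F)\le N\log\frac r{r_1}+\log|\det(1-r_1F)|^2+\log|\det(1-rF)|^{-2}.\]
By Lemma \ref{lem:det} and Markov's inequality, each of the last two terms exceeds $2/\eta+n$ with probability at most $e^{-n}$. Finally, $1-r\ge\eta/2$ and $\log(r/r_1)\le2\eta$.

(b) Adding $sn\Phi$ to $Z$ amounts to adding $a=sn(1-rF)\Phi/\sqrt\eta$ to $G$. Since $|(1-rF)\Phi|\le3\eta$, we have $|a|^2\le9As^2n$. The density of $G+a$ with respect to $\gamma$ has second moment $e^{2|a|^2}$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Transversality}\label{sec:trans}

In this section and the next, $L\ge2$ is a parameter, and $a\lesssim b$ means $a\le L^Cb$.

If $\xi'$ is the gradient at $X'$ of a $K$-invariant function, then $\xi'X'^*$ is Hermitian. To see this, differentiate along $e^{isO}X'$ with $O$ Hermitian. The following proposition shows that $V$ destroys this relation on almost all of an orbit, unless the gradient is nearly radial.

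\begin{proposition}\label{prop:trans}
Let $\sqrt n\le\theta\le Ln$. Let $X$ and $\xi$ be real diagonal matrices with
\begin{equation}\label{eq:hyp}
\|X\|_*\le L\sqrt n,\qquad|X|\le Ln,\qquad\|\xi\|_\infty\le L\sqrt n,\qquad|(X,\xi)|\ge N.
\end{equation}
Let $\xi^\perp$ be the component of $\xi$ orthogonal to $X$. With probability at least $1-2e^{-2\theta}$ over $k$, every $\xi'$ for which $\xi'(VkX)^*$ is Hermitian satisfies
\[\eps|\xi^\perp|\lesssim|Vk\xi-\xi'|+\sqrt\theta.\]
\end{proposition}

We set up the proof. By \eqref{eq:hyp}, both $|X|$ and $|\xi|$ lie in $[n/L,Ln]$. Let $Y=X-\beta\xi$ be the component of $X$ orthogonal to $\xi$. Then
\[|\beta|\le L^2,\qquad|\xi^\perp|=|Y||\xi|/|X|\le L^2|Y|,\qquad\eps\|Y\|_\infty\lesssim\sqrt n.\]

Let $\eps_0=L^{-C_0}$, where $C_0$ will be chosen in Lemma \ref{lem:second}. If $\eps\ge\eps_0$, put $P=1$. Otherwise let $P$ be the projection onto the coordinates $i$ with $|X_{ii}|\le L^4\sqrt n$. In both cases $\|PX\|_\infty\lesssim\sqrt n$.

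Write $X_k=kX$, $Y_k=kY$, $\xi_k=k\xi$ and $P_k=UPU^*$, and define the Hermitian matrix
\[A(k)=P_k\im\big[(VY_k)(V\xi_k)^*\big]P_k=P_k\im\big[(VX_k)(V\xi_k)^*\big]P_k.\]
Put $\Delta=V-1$. Since $Y_k\xi_k^*$ is Hermitian,
\begin{equation}\label{eq:expand}
A(k)=P_k\im\big[(\Delta Y_k)\xi_k^*+Y_k(\Delta\xi_k)^*+(\Delta Y_k)(\Delta\xi_k)^*\big]P_k.
\end{equation}

\begin{lemma}\label{lem:second}
If $C_0$ is large enough, then $\eps\sqrt n\,|Y|\lesssim(\E|A(k)|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Consider the following operator on $\cH$, where $E_{ij}$ are the matrix units:
\[B=\frac{|Y\rangle\langle\xi|-|\xi\rangle\langle Y|}{2i}=\sum_{i\ne j}\frac{Y_{ii}\xi_{jj}-\xi_{ii}Y_{jj}}{2\sqrt{-1}}\,E_{ij}\otimes E_{ij}.\]
The second expression shows that $B\in\cN$ and $\Tr_1((P\otimes1)B)=0$. The first gives $\Tr SB=\im\langle\xi,SY\rangle$ for Hermitian $S$. Since $\langle Y,\xi\rangle=0$, it also gives
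\[4B^2=|\xi|^2\,|Y\rangle\langle Y|+|Y|^2\,|\xi\rangle\langle\xi|.\]

Suppose first that $\eps\ge\eps_0$, so that $P=1$. With $S_a=V^*(O_a\otimes1)V$ we have $\Tr O_aA(k)=\im\langle\xi_k,S_aY_k\rangle=\Tr k^{-1}S_akB$. Parts (a) and (b) of Lemma \ref{lem:alg} give
\[\E|A(k)|^2=\frac{n(n+1)^2e(V)}{(N-1)^2}\cdot\frac{|Y|^2|\xi|^2}2\ge\frac{\kappa\eps^2n|Y|^2}{2L^2}.\]

Now let $\eps<\eps_0$, and write $\Delta=iH+R$ as in Lemma \ref{lem:alg}(d). If $C_0$ is large, that lemma gives $\|H^\circ\|_\HS\ge c\eps n$. Put
\[A_1(k)=P_k\im\big[(iHY_k)\xi_k^*+Y_k(iH\xi_k)^*\big]P_k.\]
By \eqref{eq:expand},
\[|A-A_1|\le|Y|\big(\eps^2\|\xi\|_\infty+\|Rk\xi\|_\infty+\eps\|\Delta k\xi\|_\infty\big).\]
Integrating the tail bound of Lemma \ref{lem:net}, we obtain
\begin{equation}\label{eq:err}
(\E|A-A_1|^2)^{1/2}\le CL\eps^2\sqrt n\,|Y|.
\end{equation}

Let $(O_b)$ be as in Lemma \ref{lem:alg}(c). The coordinates of $A_1(k)$ in the orthonormal system $(UO_bU^*)$ are
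\[\im\big\langle\xi,\,i[O_b\otimes1,k^{-1}Hk]Y\big\rangle=\Tr\big(k^{-1}Hk\cdot i[B,O_b\otimes1]\big),\]
and $i[B,O_b\otimes1]\in\cN$. Parts (a) and (c) of Lemma \ref{lem:alg} give, with $p=\operatorname{rank}P$,
\[\E|A_1|^2=\frac{\|H^\circ\|_\HS^2}{(N-1)^2}\cdot2p\Tr(B^2(P\otimes1))\ge\frac{c\eps^2}N\,p\,|Y|^2|P\xi|^2.\]
The rank of $1-P$ is at most $|X|^2/(L^8n)\le n/L^6$. Hence $p\ge n/2$ and $|(1-P)\xi|^2\le N/L^4\le|\xi|^2/4$. It follows that $(\E|A_1|^2)^{1/2}\ge c\eps\sqrt n\,|Y|/L$.

The constants here and in \eqref{eq:err} do not depend on $C_0$. For large $C_0$, the error \eqref{eq:err} is therefore at most half of this lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Write $X=X_0+X_1$ with $\|X_0\|_\infty\le L\sqrt n$ and $|X_1|\le L\sqrt n/\eps$. By Lemma \ref{lem:net} with $u=3L$, there is a set $\cG\subset K$ with $\PP(\cG^c)\le2e^{-3Ln}\le e^{-2\theta}$ on which
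\[\|\Delta kX_0\|_\infty+\|\Delta\xi_k\|_\infty\lesssim\eps\sqrt n.\]
Since $|\Delta kX_1|\le L\sqrt n$, on $\cG$ we also have
\[\|\Delta X_k\|_\infty+\|\Delta Y_k\|_\infty+\|P_kVX_k\|_\infty\lesssim\sqrt n.\]
If $\xi'(VX_k)^*$ is Hermitian, then $A(k)=P_k\im[(VX_k)(V\xi_k-\xi')^*]P_k$. Hence
\begin{equation}\label{eq:upper}
|A(k)|\lesssim\sqrt n\,|V\xi_k-\xi'|\qquad(k\in\cG).
\end{equation}

Next we show that $A$ is Lipschitz on $\cG$. Write the middle term of \eqref{eq:expand} as $(\eps Y_k)(\eps^{-1}\Delta\xi_k)^*$. Each of the factors
\[\Delta Y_k,\quad\xi_k,\quad\eps Y_k,\quad\eps^{-1}\Delta\xi_k,\quad\Delta\xi_k\]
has $\|\cdot\|_\infty\lesssim\sqrt n$ on $\cG$. Each is also Lipschitz from $K$ to $(\cH,|\cdot|)$ with constant $\lesssim\sqrt n$. The projection $P_k$ is $2$-Lipschitz. Changing one factor at a time gives $|A(k)-A(k')|\lesssim n\,d(k,k')$ for $k,k'\in\cG$.

Everywhere on $K$ we have $|A|\le|Y||\xi|\le L^2N$. Extend $|A|$ from $\cG$ to a function $f:K\to[0,L^2N]$ with the same Lipschitz constant. Then $(\E(f-|A|)^2)^{1/2}\le L^2N\,\PP(\cG^c)^{1/2}\le1$.

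By \eqref{eq:conc}, the standard deviation of $f$ is $\lesssim\sqrt n$, and $\E f-f(k)\lesssim\sqrt{n\theta}$ with probability at least $1-e^{-2\theta}$. If this holds and $k\in\cG$, then Lemma \ref{lem:second} gives
\[\eps\sqrt n\,|Y|\lesssim|A(k)|+\sqrt{n\theta}.\]
Together with \eqref{eq:upper} and $|\xi^\perp|\le L^2|Y|$, this proves the proposition.
\end{proof}

\section{Heat equation and balanced measures}\label{sec:heat}

We now show that a balanced measure becomes nearly rotation invariant after heating.

\begin{theorem}\label{thm:heat}
Let $\sqrt n\le\theta\le Ln$, and let $\nu$ be a $\theta$-balanced measure supported on $\{\|X\|_*\le L\sqrt n,\ |X|\le Ln\}$. Let $X_0$ have law $\nu$. There is $t\in[1,2]$ such that $X=X_0+\sqrt tG$ satisfies
\[|\E\varphi(X)-\E\varphi(|X|\omega)|\le L^C\sqrt\theta/\eps\]
for every $1$-Lipschitz function $\varphi:\cH\to\mathbb R$.
\end{theorem}

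\begin{proof}
The left side is at most $2\E|X|\le2(L+2)n$, so we may assume $L\le\sqrt n$. Let $p_t$, $q_t$ and $q'_t$ be the densities of
\[X=X_0+\sqrt tG,\qquad kX_0+\sqrt tG,\qquad kVX_0+\sqrt tG.\]
Thus $q_t$ and $q'_t$ are the $K$-averages of the laws of $X$ and $VX$. Put
\[\zeta=\nabla\log p_t(X),\qquad\xi=\nabla\log q_t(X),\qquad\xi'=\nabla\log q'_t(VX).\]

\emph{Step 1: choice of $t$.} All three densities solve the heat equation $\partial_tp=\frac14\nabla^2p$. De Bruijn's identity for relative entropy (see \cite{verdu}) reads
\[\frac d{dt}\KL(p_t\|q_t)=-\frac14\E|\zeta-\xi|^2,\qquad\frac d{dt}\KL(p_t\circ V^{-1}\|q'_t)=-\frac14\E|V\zeta-\xi'|^2.\]
The integration by parts behind it is valid because $\nu$ has compact support. By \eqref{eq:ent}, both relative entropies lie in $[0,\theta]$ for all $t>0$. Hence for some $t\in[1,2]$ the two expectations add up to at most $8\theta$. Fix this $t$. Then
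\begin{equation}\label{eq:fisher}
\E|\zeta-\xi|^2\le8\theta,\qquad\E|V\xi-\xi'|^2\le16\theta.
\end{equation}

\emph{Step 2: the pair $(X,\xi)$ satisfies \eqref{eq:hyp}, with $10L$ in place of $L$, outside an event of probability $O(n^{-4})$.} The two bounds on $X$ follow from \eqref{eq:gauss}.

The quantities $\|\xi\|_\infty$, $|\xi|$ and $(X,\xi)$ are $K$-invariant functions of $X$. We may therefore compute their laws with $X=kX_0+\sqrt tG$, and then $\xi=-2t^{-1/2}\E(G\mid X)$. This gives $\E|\xi|^4\le CN^2$ and
\[\|\xi\|_\infty\le6\sqrt n+2\E\big((\|G\|_\infty-3\sqrt n)_+\mid X\big).\]
By \eqref{eq:gauss} and Markov's inequality, $\PP(\|\xi\|_\infty>7\sqrt n)\le Ce^{-cn}$. Moreover,
\[(X,\xi)=-2\E\big(|G|^2+t^{-1/2}(kX_0,G)\mid X\big).\]
The variable inside the conditional expectation differs from $N$ by at most $CLn$ in $L^8$. Thus $\PP(|(X,\xi)|<N)\le(CL/n)^8=O(n^{-4})$.

\emph{Step 3: the gradient is nearly radial.} The function $q_t$ depends only on the singular values. Its gradient is therefore $K$-equivariant, and it is real diagonal at real diagonal matrices. Also $\xi'(VX)^*$ is Hermitian. So Proposition \ref{prop:trans} applies on every $K$-orbit on which the bounds of Step 2 hold. On each such orbit, the inequality
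\[\eps|\xi^\perp|\lesssim|V\xi-\xi'|+\sqrt\theta\]
fails on a set of Haar measure at most $2e^{-2\theta}$. The law of $X$ is at most $e^\theta$ times a $K$-invariant probability measure. Hence, including the exceptional event of Step 2, the inequality fails with probability at most $2e^{-\theta}+O(n^{-4})=O(n^{-4})$.

By Cauchy--Schwarz and $\E|\xi|^4\le CN^2$, this event contributes $O(1)$ to $\E|\xi^\perp|^2$. Now \eqref{eq:fisher} gives $\E|\xi^\perp|^2\lesssim\theta/\eps^2$, and therefore
\[\E|\zeta^\perp|^2\lesssim\theta/\eps^2,\]
where $\zeta^\perp$ is the component of $\zeta$ orthogonal to $X$.

\emph{Step 4: conclusion.} Given $|X|=\rho$, the vector $X/\rho$ has density proportional to $p_t(\rho\,\cdot)$ on $\Sigma$. The logarithm of this density has spherical gradient $\rho\zeta^\perp$, and $\varphi(\rho\,\cdot)$ is $\rho$-Lipschitz. Apply \eqref{eq:sphere}, average over $\rho$, and use Cauchy--Schwarz:
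\[|\E\varphi(X)-\E\varphi(|X|\omega)|\le\frac{(\E|X|^4)^{1/2}(\E|\zeta^\perp|^2)^{1/2}}{2N-2}\lesssim\frac{\sqrt\theta}\eps.\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The first application of Theorems \ref{thm:count} and \ref{thm:heat} excludes large singular values of the wave. Let
\[B_1=\{X:\ \|X\|_*>20|X|/\sqrt n\}.\]

\begin{proposition}\label{prop:spike}
There are constants $A\ge1$ and $c_1>0$ such that the wave with $\eta=A/n$ satisfies $\PP(Z\in B_1)\le e^{-c_1n}$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails, and take the balanced measure on $B_1$ given by Theorem \ref{thm:count}. On $B_1$ the ratio $\sqrt n\|X\|_*/|X|$ lies in $(20,\sqrt n]$. So for some $j\ge0$, the set where it lies in $(20\cdot2^j,40\cdot2^j]$ has measure at least $1/n$. Condition on this set and apply the map $X\mapsto2^{-j}nX/|X|$. We obtain a $\theta$-balanced law for a random matrix $X_0$ such that
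\[|X_0|\le n,\qquad20\sqrt n<\|X_0\|_*\le40\sqrt n,\qquad\theta=(4c_1+8/A)n+1+\log n.\]

Apply Theorem \ref{thm:heat} with $L=40$, taking for $\varphi$ the Euclidean distance to the set $\{\|\cdot\|_\infty\le10\sqrt n\}$. By \eqref{eq:gauss}, outside an exponentially unlikely event we have
\[\sqrt t\|G\|_\infty\le5\sqrt n,\qquad|X|\le2.6n,\qquad\|\omega\|_\infty\le3.4/\sqrt n.\]
The first bound forces $\varphi(X)>20\sqrt n/\eps$, since otherwise $\|X_0\|_*\le20\sqrt n$. The other two give $\varphi(|X|\omega)=0$. Hence
\[19\sqrt n/\eps\le\E\varphi(X)-\E\varphi(|X|\omega)\le40^C\sqrt\theta/\eps.\]
This is false if $c_1$ and $1/A$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\eps^2\ge1$ and that $n$ is large, since otherwise the theorem follows by increasing $C$. Fix $A$, $c_1$ and $\eta$ as in Proposition \ref{prop:spike}.

Cover the unit circle by at most $7n$ discs of radius $1/n$ centered on it. For $|z|=1$, the matrix $\bar zF$ has the same law as $F$. By a union bound it is enough to prove the theorem for the set
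\[\mathcal S(F)=\{\Phi\in\Sigma:\ |F\Phi-\Phi|\le2/n\}.\]

Let $\Omega$ be the event that $\E(|Z|^2\mid F)\le CN$ and $\PP(Z\in B_1\mid F)\le e^{-c_1n/2}$. By Lemma \ref{lem:wave}(a), Proposition \ref{prop:spike} and Markov's inequality, $\PP(\Omega^c)\le Ce^{-cn}$. There is a constant $C_1$ such that on $\Omega$,
\begin{equation}\label{eq:size}
\PP\big(|Z|\le C_1n,\ \|Z\|_*\le C_1\sqrt n\ \big|\ F\big)\ge1/2.
\end{equation}

\emph{A small multiple of $\Phi$.} Let $F\in\Omega$ and $\Phi\in\mathcal S(F)$, and define $s_0$ by $18As_0^2=c_1/4$. Lemma \ref{lem:wave}(b) gives $\PP(Z+s_0n\Phi\in B_1\mid F)\le e^{-c_1n/8}$. So some value of $Z$ satisfies both the bounds in \eqref{eq:size} and $Z+s_0n\Phi\notin B_1$. For this value,
\[s_0n\|\Phi\|_*\le\|Z+s_0n\Phi\|_*+\|Z\|_*\le20(C_1+s_0)\sqrt n+C_1\sqrt n.\]
Thus $\|\Phi\|_*\le C_2/\sqrt n$ for a constant $C_2$. This proves \eqref{eq:main2}.

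\emph{A large multiple of $\Phi$.} Let $\varphi\in\mathcal L\cup(-\mathcal L)$. Subtract its mean, and extend it to a $1$-Lipschitz function on $\cH$. For $\delta>0$ put $\Sigma_\delta=\{\Phi\in\Sigma:\varphi(\Phi)\ge\delta\}$. Let $\mathcal E$ be the event that $\Omega$ holds and $\mathcal S(F)$ meets $\Sigma_\delta$. We claim that
\begin{equation}\label{eq:claim}
\PP(\mathcal E)\ge e^{-2n}\quad\text{implies}\quad\delta\le C(n\eps^2)^{-c}.
\end{equation}
A union bound over the at most $2e^n$ choices of $\varphi$ then proves \eqref{eq:main1}.

For $s\ge1$ consider the deterministic set
\[B=\{X:\ \|X\|_*\le(C_1+C_2s)\sqrt n,\ \operatorname{dist}(X,sn\Sigma_\delta)\le C_1n\}.\]
If $F\in\mathcal E$ and $\Phi\in\mathcal S(F)\cap\Sigma_\delta$, then $\PP(Z+sn\Phi\in B\mid F)\ge1/2$ by \eqref{eq:size}. Lemma \ref{lem:wave}(b) now gives
\[\PP(Z\in B)\ge\tfrac14e^{-18As^2n}\,\PP(\mathcal E)\ge e^{-Cs^2n}.\]
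By Theorem \ref{thm:count}, the set $B$ carries a $\theta$-balanced measure with $\theta=Cs^2n$. Apply Theorem \ref{thm:heat} to it, with $L=Cs^2$ and the $1$-Lipschitz function $sn\,\varphi(\cdot/sn)$.

The resulting vector $X$ satisfies $\E\operatorname{dist}(X/sn,\Sigma_\delta)\le C/s$. Therefore $\E\varphi(X/sn)\ge\delta-C/s$ and $\E\varphi(|X|\omega/sn)\le C/s$. We conclude that
\[\delta\le\frac Cs+\frac{L^C\sqrt\theta}{\eps sn}\le\frac Cs+\frac{Cs^{C_3}}{\sqrt{n\eps^2}}\]
for a constant $C_3$. The choice $s=(n\eps^2)^{1/(2C_3+2)}$ proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{thm:weak}]
(a) Let $x_i=\sqrt{n\lambda_i}$. By Mirsky's inequality for singular values, the quadratic Wasserstein distance from the empirical distribution of the $x_i$ to the quarter circle law is a $1$-Lipschitz function of $\Phi$. Its mean under $\sigma$ tends to $0$ by the Marchenko--Pastur theorem, so \eqref{eq:main1} applies. The statement about coordinates follows in the same way from the law of large numbers.

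(b) The function $\langle\Phi,O\Phi\rangle$ is $2$-Lipschitz and has mean $N^{-1}\Tr O$.

(c) We have $S(\Phi)=\log n-n^{-1}\sum g(x_i)$ with $g(x)=x^2\log x^2$. Take $C\ge1$ in \eqref{eq:main2}. For $2C<x\le\sqrt n$ we have $0\le g(x)-g(2C)\le4(x-C)^2\log n$. By \eqref{eq:main2}, replacing each $x_i$ by $\min(x_i,2C)$ changes the average by $O(\log n/(n\eps^2))=o(1)$. By (a), the truncated average tends to the Marchenko--Pastur mean of $y\log y$, which is $1/2$.

(d) The entanglement entropy of a set of qubits is $O(\log n)$-Lipschitz \cite[Lemma III.2]{HLW}. For dimensions $a\le b$ with $ab=N$, its mean is $\log a-a/(2b)+o(1)$ by Page's formula \cite{page,sen}. Apply \eqref{eq:main1} to all of the at most $N$ sets.

Theorem \ref{thm:weak} is the case $\eps=2$ of (a) and (c).
\end{proof}

\section{The transition ensemble}\label{sec:rmte}

In this section we prove Theorem \ref{thm:rmte}. All constants are absolute.

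\begin{proof}[Proof of part (a)]
The sum in Lemma \ref{lem:alg}(b) can be computed in any complex orthonormal basis. Use the matrix units. For diagonal $V$ with entries $V_{il}$,
\[V^*(E_{ij}\otimes1)V=E_{ij}\otimes\operatorname{diag}_l(\bar V_{il}V_{jl}).\]
Its nonlocal part has squared norm $n(1-|n^{-1}\sum_l\bar V_{il}V_{jl}|^2)$. Hence
\[e(V)=\frac1{n^2(n+1)^2}\sum_{i,j,l,m}\big(1-\cos\eps(h_{jl}-h_{il}-h_{jm}+h_{im})\big).\]
Each term lies in $[0,C\eps^2]$ and is independent of all but $O(n^2)$ others. For $i\ne j$ and $l\ne m$, its mean is $1-(\sin(\pi\eps)/\pi\eps)^4\ge c\eps^2$. By Chebyshev's inequality, $e(V)\ge c\eps^2$ with probability tending to $1$.

Thus $V$ is $(\min(\pi\eps,2),\kappa)$-entangling for an absolute $\kappa$. Apply Corollary \ref{cor} conditionally on $V$.
\end{proof}

For part (b) we compare $F^t$ with $k^t$. The method is that of Black, Drogin and Hern\'andez \cite{BDH}: bound the first Dyson term by a matrix concentration inequality, and deduce the rest by subdividing time.

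\begin{proof}[Proof of part (b)]
Let $\tau$ be the power of $2$ in $[n\log n,2n\log n)$, and let $t$ range over the powers of $2$ up to $\tau$. With probability tending to $1$ the following hold.
\begin{enumerate}
\item[(i)] All coordinates of the unit eigenvectors of $W$ have squared modulus at most $C\log n/n$.
\item[(ii)] Every arc of length $2\pi/t$ contains at most $C(n/t+\log n)$ eigenvalues of $W$.
\item[(iii)] For every arc $I$ of length $2\pi/\tau$, at most $Cn/\log n$ eigenvalues $w$ of $W$ satisfy $uw\in I$ for some eigenvalue $u$ of $U$.
\end{enumerate}
Statement (i) holds because each eigenvector is uniform on the sphere, up to a phase. The number of eigenvalues of $W$ in a Borel set is distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}. So (ii) and (iii) follow from Chernoff's bound and a union bound over a grid of arcs. For (iii) we condition on $U$; the relevant set has measure $O(n/\tau)$. From now on we fix such a $k$.

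Let $x=e_i\otimes e_j$. The spectral measure $\mu_x$ of $k$ at $x$ is the convolution of the spectral measures of $U$ at $e_i$ and of $W$ at $e_j$. By (i) and (ii), it gives mass at most $C\log^3n/t$ to every arc of length $2\pi/t$. Put
\[B_x=\sum_{l=0}^{t-1}k^{-l}|x\rangle\langle x|k^l.\]
Then $\|B_x\|_\op$ is the maximum of $\int|p|^2d\mu_x$ over polynomials $p$ of degree less than $t$ whose coefficient vector has norm one. Divide the circle into $t$ equal arcs $I$. The bound $\sup_I|p|^2\le|I|^{-1}\int_I|p|^2+2\int_I|pp'|$ gives $\sum_I\sup_I|p|^2\le Ct$. Therefore $\|B_x\|_\op\le C\log^3n$. Since $\sum_xB_x=t\cdot1$, we get $\|\sum_xB_x^2\|_\op\le Ct\log^3n$.

The first order term of $D_t=F^t-k^t$ is
\[T_t=i\eps\sum_{l=0}^{t-1}k^{t-l}hk^l=i\eps k^t\sum_xh_xB_x.\]
For independent random signs and Hermitian $N\times N$ matrices $M_x$ with $\|\sum M_x^2\|_\op\le v$, we have $\PP(\|\sum\pm M_x\|_\op\ge s)\le2Ne^{-s^2/2v}$ \cite[Theorem 4.1]{tropp}. Apply this conditionally on the $|h_x|$. With probability tending to $1$,
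\[\|T_t\|_\op^2\le at\quad\text{for all }t,\qquad\text{where }a=C\eps^2\log^4n.\]
Our hypothesis says that $a\tau\log^2\tau\to0$.

Let $R_t=D_t-T_t$. Then $\|R_1\|_\op\le a$ and $R_{2t}=R_tk^t+k^tR_t+D_t^2$. So the numbers $y_j=2^{-j}\|R_{2^j}\|_\op$ satisfy $y_{j+1}\le y_j+a+2^jy_j^2$. By induction, $y_j\le2a(j+1)$ as long as $2^j\le\tau$. Consequently $\|D_t\|_\op\le2\sqrt{at}$ for all $t$.

Now let $F\Phi=z\Phi$ with $|\Phi|=1$. Then
\[\sum_t|k^t\Phi-z^t\Phi|^2\le\sum_t4at\le8a\tau=o(1).\]
If an eigenvalue $z'$ of $k$ has angular distance $\vartheta\ge\pi/\tau$ from $z$, then $t\vartheta\in[\pi/2,\pi]$ for some $t$, and so $|z'^t-z^t|\ge1$. Hence $\Phi$ is within $o(1)$ of its projection onto the eigenvectors of $k$ with $\vartheta<\pi/\tau$. These are products of eigenvectors of $U$ and $W$. By (iii), the projection has rank at most $m=\lceil Cn/\log n\rceil$.

It follows that $\sum_{i>m}\lambda_i=o(1)$. This gives the convergence of the entanglement spectrum to the point mass at $0$. It also gives $S(\Phi)\le\log2+\log n-(1-o(1))\log(n/m)$.
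\end{proof}

\appendix
\section{Appendix: Entangling power}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
(a) The group $K$ acts irreducibly and orthogonally on $\cN$, which has dimension $(N-1)^2$. By Schur's lemma, the second moment matrix of $k^{-1}S^\circ k$ is scalar.

(b) Take $O_1=n^{-1/2}\cdot1$, so that the other $O_a$ are traceless. For $x=u\otimes w$ we have $\sum_i\lambda_i(Vx)^2=\sum_a\langle x,S_ax\rangle^2$, where $S_a=V^*(O_a\otimes1)V$. For traceless Hermitian $M,M'$ we have
\[\E\langle u,Mu\rangle=0,\qquad\E\langle u,Mu\rangle\langle u,M'u\rangle=\frac{\Tr MM'}{n(n+1)}.\]
Splitting a traceless Hermitian $S$ as $M\otimes1+1\otimes M'+S^\circ$, we get
\[\E\langle x,Sx\rangle^2=\frac{\|S\|_\HS^2}{n^2(n+1)}-\frac{\|S^\circ\|_\HS^2}{n(n+1)^2}.\]
The norms $\|S_a\|_\HS$ do not depend on $V$. Sum over $a$ and compare with the case $V=1$.

(c) We have $\sum_bO_bMO_b=\Tr(PM)P$ for every $M$. Hence $\sum_bO_b^2=pP$ and
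\[\sum_b(O_b\otimes1)B(O_b\otimes1)=P\otimes\Tr_1((P\otimes1)B)=0.\]
The claim follows by expanding the squared norms.

(d) Let $\Delta=V-1$. Then $R=-\Delta^*\Delta/2$, which gives the first assertion. For $O=O_a\otimes1$,
\[V^*OV=O+i[O,H]+(RO+OR+\Delta^*O\Delta),\]
and the last bracket has Hilbert--Schmidt norm at most $2\eps^2\sqrt n$. By (c) with $P=1$,
\[\sum_a\|[O_a\otimes1,H^\circ]\|_\HS^2=2n\|H^\circ\|_\HS^2.\]
Now use (b) and the triangle inequality.
\end{proof}

Finally we check the examples of Section \ref{sec:main}. Suppose that $H$ is Hermitian, $\|H\|_\op\le1$ and $\|H^\circ\|_\HS\ge an$. Since $\im e^{i\eps H}=\eps H+O(\eps^3)$, part (d) shows that $e^{i\eps H}$ is $(\eps,a^2/4)$-entangling for all $\eps$ that are small in terms of $a$.

Next let $V=1\otimes v\otimes1$, where the two-qubit gate $v$ is not a tensor product. Then $v^*(o\otimes1)v\notin M_2(\C)\otimes1$ for some Pauli matrix $o$. Indeed, otherwise conjugation by $v$ would induce an automorphism of $M_2(\C)\otimes1$. This automorphism would be inner, and $v$ would be a product. The Pauli strings $O'\otimes o$ with $O'\ne1$ make up nearly a quarter of all Pauli strings on the first register. For each of them, the nonlocal part of $V^*(O'\otimes o\otimes1)V$ carries the same positive fraction of the norm. By part (b), $e(V)$ is bounded below by a positive constant depending only on $v$.

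\end{document}
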